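\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\dev}{\operatorname{DV}}
\newcommand{\df}{\operatorname{def}}

\title{Free multi-braid arrangements in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the free multiplicities on the braid arrangement $A_\ell$ over a field of characteristic $p>0$, assuming a non-degeneracy condition on triangles. A free multiplicity either has a vertex that can be contracted, or satisfies DiPasquale's deviation inequalities and one further condition for each power of $p$. For $A_3$ we classify all free multiplicities, with no assumption.
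\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field. The braid arrangement $A_\ell\subset\kk^{\ell+1}$ consists of the hyperplanes $x_i=x_j$, which we identify with the edges $ij$ of the complete graph on $V=\{0,\ldots,\ell\}$. A \emph{multiplicity} $\m$ labels each edge by a positive integer $m_{ij}$. It is \emph{free} if its module of multi-derivations is free (see Section~\ref{sec:prelim}). Put
\[
\Delta_i(j,k)=m_{ij}+m_{ik}-m_{jk}.
\]
The \emph{balanced cone} is defined by the inequalities $\Delta_i(j,k)\ge-1$.

In characteristic zero the free multiplicities are known. Terao~\cite{Terao} treated the constant ones, Abe, Nuida and Numata~\cite{ANN} found a large family governed by signed graphs, and $A_3$ was settled in~\cite{DFMS}. DiPasquale~\cite{D} proved that a multiplicity in the balanced cone is free exactly when
\begin{equation}\label{eq:DV}
\dev(\m_U)\le o_U(|U|-1)\qquad\text{for all }U\subset V\text{ with }|U|\ge4.
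\end{equation}
Here $o_U$ counts the triangles in $U$ whose labels have odd sum, and the \emph{deviation} $\dev(\m_U)$ is the sum of $(m_{ij}-m_{jk}+m_{kl}-m_{li})^2$ over the four-cycles in $U$. He conjectured that every other free multiplicity has a \emph{free vertex}, meaning a vertex $v$ with all $\Delta_v(j,k)\le1$. This was recently proved in~\cite{G}.

We address the remaining hypothesis, that on the characteristic. From now on $\kk$ has characteristic $p>0$. Torielli~\cite{Tor} compares freeness over $\mathbb Q$ with freeness modulo primes, but we know of no published classification beyond rank two. A triangle $T$, with labels $t\in\Z^3$, is always free. Call the difference $\delta(T)=\delta(t)$ of its two exponents its \emph{gap}. By a theorem of Han~\cite{Han,Monsky} (see also~\cite{TU}),
\begin{equation}\label{eq:Han}
\delta(t)=\max\bigl(\{0\}\cup\{q-\|t-qu\|\}\bigr),
\end{equation}
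where $q$ runs over $1,p,p^2,\ldots$, the vector $u\in\Z^3$ has odd coordinate sum, and $\|\cdot\|$ is the $\ell^1$ norm. For an edge $H$ of $T$, let $d_T^+(H)$ be the exponent of $T$ that goes up when $m_H$ is raised by one, and $d_T^-(H)$ the exponent that goes down when $m_H$ is lowered by one. Both are computed by~\eqref{eq:Han}.

\begin{defn}
A triangle is \emph{non-degenerate} if either
\begin{itemize}
\item its gap is at least two and $d^+_T(H)=d^-_T(H)$ for each edge $H$, or
\item its gap is at most one, its labels are prime to $p$, and none of its three numbers $\Delta_i(j,k)$ is $\pm1$ modulo $2p$.
\end{itemize}
A multiplicity is non-degenerate if all of its triangles are.
\end{defn}

\begin{defn}
Let $n$ be a multiple of $p$. The vertex $v$ is an \emph{apex} of $T=vjk$, of \emph{weight} $n$, if
\[
d^+_T(jk)=m_{jk}+n\qquad\text{and}\qquad d_T^+(vj)=d_T^+(vk)=m_{vj}+m_{vk}-n.
\]
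It is a \emph{$p$-free vertex} if it is an apex of every triangle containing it, always with the same weight $n$. We then choose $j\ne v$ and let $\m/v$ be the multiplicity on $V\setminus v$ obtained by adding $n$ to each edge at $j$.
\end{defn}

In a non-degenerate multiplicity, a free vertex is $p$-free of weight zero. Our main result extends both DiPasquale's theorem and his conjecture to characteristic $p$.

\begin{thm}\label{thm:main}
Let $\ell\ge3$ and let $\m$ be a non-degenerate multiplicity on $A_\ell$. Then $\m$ is free if and only if one of the following holds.
\begin{enumerate}
\item There is a $p$-free vertex $v$, the multiplicity $\m/v$ is free, and each triangle of $V\setminus v$ has the same gap in $\m/v$ as in $\m$.
\item The multiplicity $\m$ lies in the balanced cone and satisfies~\eqref{eq:DV}, no $\Delta_i(j,k)$ is $0$ or $\pm1$ modulo $2p$, and for every $q=p,p^2,\ldots$ we have
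\[
c_1\le q(a(q)+1)\qquad\text{or}\qquad c_\ell\ge q(a(q)+\ell).
\]
Here $c_1\le\cdots\le c_\ell$ are the exponents of $\m$ in characteristic zero, and $a(q)=\sum_i\lfloor\Delta_i(j,k)/2q\rfloor$, each summand being independent of $j,k$.
\end{enumerate}
In case \textup{(1)} the choice of $j$ is immaterial, $\m/v$ is again non-degenerate, and the exponents of $\m$ are those of $\m/v$ together with $\sum_k m_{vk}-(\ell-1)n$. In case \textup{(2)} the exponents are $c_1,\ldots,c_\ell$.
\end{thm}

\begin{remark}
The theorem can be iterated, so it decides freeness for every non-degenerate multiplicity. These include all multiplicities whose labels are prime to $p$ and which have no $\Delta_i(j,k)\equiv\pm1\pmod{2p}$, by Lemma~\ref{lem:tri}(a). Since $\m$ and $p\m$ are free together, their multiples by powers of $p$ are covered too.
\end{remark}

On four vertices we need no hypothesis. For a triple $t$, let $|t|$ be the sum of its entries, and let $E(t)=(|t|^2+\delta(t)^2)/2$ be the sum of the squares of its exponents.

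\begin{thm}\label{thm:A3}
Let $\m$ be any multiplicity on $A_3$, and divide it by the largest power of $p$ that divides all labels. Then $\m$ is free if and only if, for some labeling $a,b,c,d$ of the vertices and some sign $\epsilon$, the numbers $f=d^\epsilon_{abc}(ab)$ and $g=d^\epsilon_{abd}(ab)$ satisfy
\[
\sum_TE(\m_T)-\sum_{i<j}m_{ij}^2=(f+g-m_{ab})^2+E\bigl(|\m_{abc}|-f,\ |\m_{abd}|-g,\ m_{cd}\bigr).
\]
\end{thm}

For $\ell\ge4$ we do not classify the degenerate multiplicities. Example~\ref{ex:K5} shows that they include free multiplicities of a different kind.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:contract} gives a criterion for freeness by contracting an edge. Section~\ref{sec:free} treats case (1) of Theorem~\ref{thm:main} and shows that a free multiplicity with no $p$-free vertex has all gaps at most one. Section~\ref{sec:digits} treats case (2). In Section~\ref{sec:A3} we prove Theorem~\ref{thm:A3} and state a conjecture.

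\subsection{Examples}

\begin{exm}
Let $p=13$ and $\ell=3$. Take $(m_{01},m_{02},m_{03})=(14,14,17)$ and label the other edges by $8$. This multiplicity lies in the balanced cone. It is not free in characteristic zero, since $\dev(\m)=18>6$. In characteristic $13$ the triangles at $0$ have exponents $(15,21)$, $(18,21)$ and $(18,21)$, and $0$ is $p$-free of weight $13$. Both $(8,8,8)$ and $(21,21,8)$ have gap zero. So $\m$ is free with exponents $(19,25,25)$.
\end{exm}

\begin{exm}
Let $p\ge7$, let $m_{01}=5$, and label all other edges of $A_\ell$ by $4$. This multiplicity is non-degenerate, satisfies~\eqref{eq:DV}, and has no $p$-free vertex. Here $c_1=2\ell+2$, $c_\ell=2\ell+3$ and $a(q)=0$. For $\ell\ge3$ it is therefore free exactly when $2\ell+2\le p$. For $p=11$ and $\ell=5$ it is not free, although all its proper localizations are free and all its triangles have their characteristic zero exponents.
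\end{exm}

\section{Notation and preliminaries}\label{sec:prelim}

We may assume that $\kk$ is algebraically closed. Let $S$ be the polynomial ring of dimension $\ell$ generated by the forms $\alpha_{ij}=x_i-x_j$, and let $S_+$ be its irrelevant ideal. We use the essential version of the module of multi-derivations,
\[
D(\m)=\{\theta\in S^V/S(1,\ldots,1):\ \alpha_{ij}^{m_{ij}}\text{ divides }\theta_i-\theta_j\text{ for all }i,j\}.
\]
The definition also makes sense when some labels are zero. The module is reflexive of rank $\ell$. If it is free, the degrees $d_1\le\cdots\le d_\ell$ of a homogeneous basis are the \emph{exponents}. The determinant of a basis is a scalar multiple of $\prod\alpha_{ij}^{m_{ij}}$~\cite{Ziegler}, so $\sum d_i=|\m|=\sum_{i<j}m_{ij}$. We write $\m_U$ for the restriction to $U\subset V$, and $\m\pm H$ for the result of changing $m_H$ by one.

We use three standard facts.
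\begin{itemize}
\item Near a point whose coordinates agree exactly along the blocks $U_1,\ldots,U_r$ of a partition of $V$, the module $D(\m)$ is the direct sum of the $D(\m_{U_i})\otimes S$ and a free module on which no condition is imposed. In particular $\m_U$ is free if $\m$ is.
\item The $\kk$-algebra map $\alpha_{ij}\mapsto\alpha_{ij}^p$ is faithfully flat, and base change along it takes $D(\m)$ to $D(p\m)$. So $\m$ is free if and only if $p\m$ is.
\item As one checks in codimension one,
\begin{equation}\label{eq:dual}
D(\m)^*=\Bigl\{(\omega_i)_{i\in V}:\ \textstyle\sum_i\omega_i=0,\quad \omega_i\prod_{j\ne i}\alpha_{ij}^{m_{ij}}\in S\Bigr\}.
\end{equation}
\end{itemize}

The second local mixed product of~\cite{ATW1} will be used in the form
\[
E(\m)=\sum_Hm_H^2+\sum_T\Bigl(E(\m_T)-\sum_{H\subset T}m_H^2\Bigr).
\]
Write the Hilbert series of $D(\m)$ as $h(z)/(1-z)^\ell$. Then
\begin{equation}\label{eq:hilb}
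(z\,d/dz)^2h\big|_{z=1}=E(\m).
\end{equation}
Indeed, $D(\m)$ is the kernel of $S^\ell\to\bigoplus_H S/\alpha_H^{m_H}$. The cokernel is supported on the codimension two flats of the triangles, say with multiplicities $\lambda_T$. The left side of~\eqref{eq:hilb} is thus $\sum m_H^2+2\sum\lambda_T$, and the case $\ell=2$ determines $\lambda_T$.

So $E(\m)=\sum d_i^2$ when $\m$ is free. The expansion of the deviation in the proof of~\cite[Theorem~3.4]{D} reads $\dev(\m)=\ell\sum_T\delta(T)^2+2|\m|^2-2\ell E(\m)$. For free $\m$ it gives
\begin{equation}\label{eq:disc}
\dev(\m)+2\sum_{i<j}(d_i-d_j)^2=\ell\sum_T\delta(T)^2.
\end{equation}

We need the following form of the results in characteristic zero. See \cite[Theorem~1.1, Lemma~4.1, Remark~4.4, Proposition~5.4]{D} and \cite[Theorem~0.3]{ANN}.

\begin{thm}\label{thm:zero}
In characteristic zero, a multiplicity in the balanced cone is free if and only if it satisfies~\eqref{eq:DV}. In that case $|m_{ij}-m_{jk}+m_{kl}-m_{li}|\le2$ for each four-cycle, and $m_{ij}=b_i+b_j+\varepsilon_{ij}$ with integers $b_i\ge0$ and $|\varepsilon_{ij}|\le1$. For every such expression $V$ has a \emph{signed-elimination ordering}, that is, an ordering with
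\[
|\varepsilon_{vj}+\varepsilon_{vk}-\varepsilon_{jk}|\le1\qquad\text{whenever }j,k<v.
\]
The exponents are the numbers $\sum_ib_i+\sum_{j<v}\varepsilon_{vj}$, for $v$ other than the first vertex.
\end{thm}

We now turn to triangles. Call $q-\|t-qu\|$ the \emph{value} of the pair $(q,u)$ at $t$.

\begin{thm}[Han {\cite{Han}, \cite[Corollary~23]{Monsky}}]\label{thm:Han}
Suppose $t$ satisfies the strict triangle inequalities. If some pair has positive value at $t$, then $\delta(t)$ is the value of such a pair with $q$ largest. Otherwise $\delta(t)=0$.
\end{thm}

This implies~\eqref{eq:Han}. If $t_1\ge t_2+t_3$ then $\delta(t)=t_1-t_2-t_3$, which is the value for $u=(1,0,0)$ and large $q$. Moreover every positive value is a lower bound for $\delta(t)$, since $\delta(qu)=q\delta(u)\ge q$ and changing one label by one changes $\delta$ by one.

For an edge $H=ab$ put $\alpha=\alpha_{ab}$, $\bar S=S/\alpha$ and $y_c=x_a-x_c$, and define
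\[
\psi_H:D(\m)\to\bar S,\qquad\theta\mapsto(\theta_a-\theta_b)/\alpha^{m_H}.
\]
Its kernel is $D(\m+H)$. For a triangle $T=abc$ we have $\bar S=\kk[y_c]$, so $D(\m_T)$ has a homogeneous basis $\theta,\theta'$ with $\psi_H(\theta')=0$. Then $\alpha\theta,\theta'$ is a basis of $D(\m_T+H)$, and $d^+_T(H)=\deg\theta$. The same argument for $\m_T-H$ gives a basis $\eta,\eta'$ of $D(\m_T)$ such that $\eta/\alpha,\eta'$ is a basis of $D(\m_T-H)$, and $d_T^-(H)=\deg\eta$. Since $\psi_H(\eta)\ne0$, we have $d^+_T(H)\le d^-_T(H)$. When the two agree we write $d_T(H)$.

A triangle with positive gap is \emph{tilted} by $(q,u)$ if $q>1$ and this pair attains the maximum in~\eqref{eq:Han}. It is a \emph{peak} if there is no such pair. A triangle is \emph{split} if it is tilted by a pair with $t_H\ne qu_H$ for all three edges, or if it has gap zero and labels prime to $p$.

\begin{lem}\label{lem:tri}
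Let $T$ be a triangle with labels $t$ and exponents $d_1\le d_2$.
\begin{enumerate}
\item[(a)] Suppose $T$ is tilted by $(q,u)$ and $t_H\ne qu_H$. Then $d_T^+(H)=d_T^-(H)$. This number is $d_2$ if $t_H<qu_H$ and $d_1$ otherwise. Also $\delta(t\pm H)$ is the value of $(q,u)$ at $t\pm H$.
\item[(b)] A peak has gap one and labels prime to $p$. For each of its edges, $d_T^+(H)=d_1$ and $d_T^-(H)=d_2$.
\item[(c)] A non-degenerate triangle is split or a peak.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Moving $t_H$ towards $qu_H$ increases the gap, by~\eqref{eq:Han}. This gives $d^+_T(H)=d_2$ if $t_H<qu_H$, and $d_T^-(H)=d_1$ otherwise. The rest follows from $d_T^+(H)\le d_T^-(H)$.

(b) The maximum is attained only at $q=1$. So $\delta(t)=1$ and all values with $q>1$ are at most zero. Hence $\delta(t\pm H)\le1$, and $\delta(t\pm H)=0$ by parity. Suppose $p$ divides $t_H$. The other two labels lie in a square of side $p$, two opposite corners of which give points $pu$ with $|u|$ odd. Their distances to $t$ add up to $2p$ and have the parity of $p+1$. One of them is less than $p$, a contradiction.

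(c) This is clear if $\delta(t)\le1$, so let $\delta(t)\ge2$. If $t_1>t_2+t_3$, take $u=(1,0,0)$ and $q>t_1$. Otherwise take $(q,u)$ from Theorem~\ref{thm:Han}, and suppose $t_H=qu_H$. By non-degeneracy, one of the points $t'=t\pm H$ has gap $\delta(t)+1$. Let $(q',u')$ be its pair from Theorem~\ref{thm:Han}. Both pairs have positive value at both $t$ and $t'$, so $q=q'$. Then $\|qu-qu'\|<2q$, so $u=u'$. But $(q,u)$ has value $\delta(t)-1$ at $t'$.
\end{proof}

\section{Contracting an edge}\label{sec:contract}

The results of this section hold for all multiplicities. Fix an edge $H=ab$ and a sign $\epsilon$. Merge $a$ and $b$ into one vertex, and label its edge to $c$ by $|\m_{abc}|-d^\epsilon_{abc}(H)$. Call the result $\m^{H,\epsilon}$. Thus $\m^{H,-}$ is the Euler restriction of Abe, Terao and Wakefield~\cite{ATW2}, and $\m^{H,+}=(\m+H)^{H,-}$. Put
\[
e^\epsilon=e^\epsilon(H)=m_H+\sum_{c\notin H}\bigl(d^\epsilon_{abc}(H)-m_H\bigr),\qquad
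\df^\epsilon(\m)=(e^\epsilon)^2+E(\m^{H,\epsilon})-E(\m).
\]
We call $\df^\epsilon(\m)$ the \emph{defect}. Since $E(\m+H)=E(\m)+2e^++1$, we have $\df^+(\m)=\df^-(\m+H)$.

Let $\bar D=D(\m)/\alpha D(\m)$. The bases for triangles found above show that reduction modulo $\alpha$ gives a map
\[
\rho:\bar D\to D(\m^{H,-})\qquad\text{with kernel}\qquad L=\alpha D(\m-H)/\alpha D(\m).
\]
They also show that dividing $\psi_H$ by $\prod_cy_c^{d^\pm_{abc}(H)-m_H}$ gives, for the two signs, a map $\phi:\bar D\to\bar S(-e^+)$ and an embedding $L\to\bar S(-e^-)$. Let $C_1$ be the cokernel of this embedding and $C_2$ the cokernel of $\rho$. Near a point $x$ of $H$, the three cokernels are those of $\m_U$, where $U=\{i:x_i=x_a\}$. They vanish if $|U|\le3$. So $C_1$, $C_2$ and the cokernel of $\phi$ have codimension at least two in $H$.

Suppose $\m$ is free. Then $L$ is reflexive, so $C_1=0$. Thus $L$ has a generator $s$ of degree $e^-$, and $\phi(s)$ is a non-zero form of degree $e^--e^+$. In a homogeneous basis $\theta_1,\ldots,\theta_\ell$, the coordinates $s_i$ and $\phi_i=\phi(\theta_i)$ have degrees $e^--d_i$ and $d_i-e^+$. The $\phi_i$ have no common factor. Neither do the $s_i$, because $\bar D/L$ is torsion-free.

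\begin{lem}\label{lem:move}
Let $\m$ be free. If some $s_i$ is a non-zero constant, then $\m-H$ and $\m^{H,-}$ are free and $\df^-(\m)=0$. If some $\phi_i$ is a non-zero constant, then $\m+H$ and $\m^{H,+}$ are free and $\df^+(\m)=0$. Both cases occur if $e^-=e^+$, and at least one occurs if $e^-=e^++1$.
\end{lem}

\begin{proof}
In the first case $s$ lifts to a member $\alpha\theta$ of a basis. Replacing it by $\theta$ gives a basis of $D(\m-H)$. The image $\bar D/\bar Ss$ of $\rho$ is free and agrees with $D(\m^{H,-})$ in codimension one, so the two are equal. Comparing exponents gives $\df^-(\m)=0$.

In the second case, choose the basis so that $\phi$ vanishes on all members but one, say $\theta$. Replacing $\theta$ by $\alpha\theta$ gives a basis of $D(\m+H)$, to which the first case applies. The last assertion holds because $\sum\phi_is_i$ is non-zero of degree $e^--e^+$.
\end{proof}

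The converse below follows the pattern of Yoshinaga's criterion~\cite{Y} and Abe's division theorem~\cite{Abe}; compare also~\cite{AK}. We include a proof valid in our setting.

\begin{prop}\label{prop:div}
The defect $\df^\epsilon(\m)$ is the sum of the defects $\df^\epsilon(\m_U)$ over the sets $U\supset H$ of size four, and each of these is non-negative. If $\df^\epsilon(\m)=0$ and $\m^{H,\epsilon}$ is free, then $\m$ is free. Its exponents are $e^\epsilon$ and those of $\m^{H,\epsilon}$.
\end{prop}

\begin{proof}
First let $\epsilon=-$. The terms from triangles disjoint from $H$ cancel in the defect, and every other term involves at most two vertices outside $H$. As the defect vanishes on at most three vertices, it is the stated sum. For $\ell=3$ the modules $C_1$ and $C_2$ have finite length, and the Hilbert series of $\bar D$ is $h(z)/(1-z)^2$. So~\eqref{eq:hilb} gives $\df^-(\m)=2\dim(C_1\oplus C_2)\ge0$.

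Suppose that the defect is zero and $\m^{H,-}$ is free. We show by induction that $C_1=C_2=0$, which we now know for $\ell\le3$. Let $\ell\ge4$. The hypotheses pass to each $U\supset H$, so $C_1$ and $C_2$ have finite length. The sheaf of $\bar D$ on $\mathbb P^{\ell-2}$ is therefore an extension of sums of line bundles, and $H^2_{S_+}(\bar D)=0$. Hence multiplication by $\alpha$ is surjective on $H^2_{S_+}(D(\m))$. This module has finite length because $D(\m)$ is reflexive, so it is zero. It follows that $\bar D$ has depth at least two and is the module of twisted global sections of its sheaf. Taking sections of the extension gives $C_1=C_2=0$.

Thus $\bar D\cong\bar S(-e^-)\oplus D(\m^{H,-})$. So $\m$ is free with the stated exponents, and $s$ is part of a basis. For $\epsilon=+$, apply this to $\m+H$ and then use the first case of Lemma~\ref{lem:move}.
\end{proof}

We use the notation $\m/v$ for any integer weight $n$.

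\begin{lem}\label{lem:vertex}
Suppose that every triangle $vkl$ at $v$ has exponents $m_{kl}+n$ and $m_{vk}+m_{vl}-n$. Let $H=vj$, and suppose $d^\epsilon_{vjk}(H)=m_{vj}+m_{vk}-n$ for all $k$. Then $\m^{H,\epsilon}=\m/v$ and $e^\epsilon=\sum_km_{vk}-(\ell-1)n$. The defect vanishes if and only if each triangle of $V\setminus v$ has the same gap in $\m/v$ as in $\m$.
\end{lem}

\begin{proof}
The two formulas are immediate. For the last claim we may assume $V=\{v,j,k,l\}$, by Proposition~\ref{prop:div}. If $f_1,f_2$ are the exponents of $\m_{jkl}$, expanding $E(\m)$ gives $E(\m)=(f_1+n)^2+(f_2+n)^2+(e^\epsilon)^2$. So the defect is $(\delta(\m/v)^2-\delta(\m_{jkl})^2)/2$.
\end{proof}

\section{From large gaps to $p$-free vertices}\label{sec:free}

Suppose $\m$ is free and $e^+(H)=e^-(H)$, and write $e(H)$ for this number. Then $\phi(s)=1$, and $P_H=s\otimes\phi$ is the projection of $\bar D$ onto $\ker\rho$ along $\ker\psi_H$. This description is compatible with localization. In a basis, $P_H$ is a matrix of polynomial functions on $H$. Its value at the origin is a graded idempotent of rank one on $D(\m)/S_+D(\m)$, supported in degree $e(H)$.

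For a triangle, denote the value at the origin by $\pi_H$. For two of its edges put $\tau(H,H')=\operatorname{tr}(\pi_H\pi_{H'})$. On a plane we have
\begin{equation}\label{eq:det}
\det(\lambda\pi_H+\lambda'\pi_{H'})=\lambda\lambda'(1-\tau(H,H')).
\end{equation}
So $\tau(H,H')=1$ exactly when $\pi_H$ and $\pi_{H'}$ share their image or their kernel.

\begin{lem}\label{lem:tau}
Let $T=vjk$ be a triangle.
\begin{enumerate}
\item[(a)] If $\delta(T)=0$, write $m_{ii'}=n_i+n_{i'}$ on $T$. Then $m_{vj}m_{vk}\,\tau(vj,vk)=n_jn_k$ in $\kk$.
\item[(b)] If $T$ is split, it has at most one apex. If $v$ is the apex, then $\tau(vj,vk)=1$. Moreover $\tau(vj,vk)=0$ if and only if $j$ or $k$ is the apex.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both exponents equal $d=n_v+n_j+n_k$. Let $\Theta$ be the matrix of a homogeneous basis. At a general point of an edge $H$, the module has a basis $\alpha_H^{m_H}\xi,\xi'$ with $\xi,\xi'$ constant. So $\Theta^{-1}\mathrm d\Theta$ has a logarithmic pole along $H$ with residue $m_HP_H$. Since the exponents are equal, $P_H=\pi_H$ is constant. The form $\Theta^{-1}\mathrm d\Theta-\sum m_H\pi_H\,\mathrm d\alpha_H/\alpha_H$ is thus regular with coefficients of degree $-1$, so it is zero. Contracting with the Euler field gives $\sum m_H\pi_H=d\cdot\mathrm{Id}$. By~\eqref{eq:det},
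\[
m_{vj}m_{vk}(1-\tau(vj,vk))=\det(d\cdot\mathrm{Id}-m_{jk}\pi_{jk})=d\,n_v.
\]
Finally, $m_{vj}m_{vk}-dn_v=n_jn_k$.

(b) If the gap is zero, then $i$ is an apex exactly when $p$ divides $n_i$. The claims follow from (a), as the labels are prime to $p$. If $T$ is tilted, then $\pi_H$ is the projection onto degree $d_T(H)$. So $\tau(H,H')$ is $1$ if $d_T(H)=d_T(H')$ and $0$ otherwise. The larger exponent $(|t|+q-\|t-qu\|)/2$ is congruent modulo $q$ to the sum of the labels with $t_H<qu_H$. The smaller one is congruent to the sum of the other labels. Hence $v$ is an apex exactly when $d_T(vj)=d_T(vk)\ne d_T(jk)$, and the claims follow.
\end{proof}

\begin{lem}\label{lem:rule}
Let $\m$ be free on $\{v,j,k,l\}$, with $d_T^+=d_T^-$ on every triangle. If $\tau(vj,vk)=1$, then $\tau(vk,kl)=\tau(vj,jl)=0$ and $e(vj)=e(vk)$.
\end{lem}

\begin{proof}
At a non-zero point of the line $x_v=x_j=x_k$, the matrices $P_{vj}$ and $P_{vk}$ are simultaneously conjugate to $\pi_{vj}\oplus0$ and $\pi_{vk}\oplus0$. So on this line their product has trace $\tau(vj,vk)$, and the same holds for any two adjacent edges. By hypothesis, one of the identities $P_{vj}P_{vk}=P_{vk}$ and $P_{vk}P_{vj}=P_{vk}$ holds on the line.

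At non-zero points of the line $x_v=x_j$, $x_k=x_l$, the edges $vj$ and $kl$ belong to different direct summands. So $P_{vj}P_{kl}=P_{kl}P_{vj}=0$ there.

These are polynomial identities, so all of them hold at the origin. There we obtain $P_{kl}P_{vk}=0$ or $P_{vk}P_{kl}=0$, whence $\tau(vk,kl)=0$. By symmetry $\tau(vj,jl)=0$. Since $P_{vj}P_{vk}\ne0$ at the origin, the two factors are supported in the same degree.
\end{proof}

\begin{prop}\label{prop:K4}
Let $\m$ be free and non-degenerate on four vertices. If some triangle has an apex, or has gap at least two, then $\m$ has a $p$-free vertex.
\end{prop}

\begin{proof}
Suppose first that all gaps are at most one, and that $vjk$ has apex $v$ of weight $n$. Its gap is $|\Delta_v(j,k)-2n|$, so $\Delta_v(j,k)=2n$ by non-degeneracy. The deviation is the sum of the squared differences of the three numbers $\Delta_v$. It is at most $12$ by~\eqref{eq:disc}, so these numbers differ by at most two. None of them is $2n\pm1$, so all are even. The number of odd triangles is even, so there are none. Then all gaps vanish, and~\eqref{eq:disc} gives $\dev(\m)=0$. Thus $v$ is $p$-free.

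Now let $T$ have gap at least two. By Lemma~\ref{lem:tri}(c) it is tilted by a pair $(q,u)$ with all $t_H\ne qu_H$. We first remove the peaks, each of which shares one edge $H$ with $T$. While $T$ is tilted by $(q,u)$, this edge has $e^-(H)=e^+(H)+1$. By Lemma~\ref{lem:move} we can then change $m_H$ by one and keep $\m$ free. The peak becomes a triangle of gap zero. Since it was non-degenerate, none of the new numbers $n_i$ is divisible by $p$. By Lemma~\ref{lem:tau}(a), the new triangle has labels prime to $p$. So it is split and has no apex, and we still have $t_H\ne qu_H$.

There are at most three peaks, and at most two if $\delta(T)=2$, by parity. So all the changes can be made, by Lemma~\ref{lem:tri}(a). Afterwards the three triangles other than $T$ are split, and $\delta(T)$ is still the value of $(q,u)$, though it may be zero.

Two edges $vj,vk$ of $T$ have the same sign of $t_H-qu_H$. We claim that $\tau(vj,vk)=1$. This is clear if $\delta(T)>0$. Suppose the exponents are $(d,d)$. Moving both labels one step towards $qu$ gives exponents $(d,d+2)$ or $(d-2,d)$. In the first case the generator of degree $d$ lies in the kernels of both $\pi_{vj}$ and $\pi_{vk}$. In the second, $\alpha_{vj}\alpha_{vk}$ times the generator of degree $d-2$ lies in both images. This proves the claim.

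Let $l$ be the fourth vertex. By Lemmas~\ref{lem:rule} and~\ref{lem:tau}(b), each of $vjl$ and $vkl$ has apex $v$ or $l$. So neither was a peak, and only $m_{jk}$ can have been changed. In particular $T$ is still tilted, and all four triangles are split. The same two lemmas now give the following rule:
\begin{quote}
if $w$ is the apex of a triangle and $x$ is the remaining vertex, then each triangle containing $w$ and $x$ has apex $w$ or $x$.
\end{quote}
If $v$ is the apex of $vkl$, the rule says that $vjl$ has apex $v$ or $j$, hence $v$. By symmetry, a single vertex $w\in\{v,l\}$ is the apex of both $vjl$ and $vkl$. Applying the rule to each of them shows that $w$ is the apex of $wjk$. Write $n_{xy}$ for the weight of $w$ in $wxy$. If $x,y,z$ are the other vertices, then $e(wx)=\sum_im_{wi}-n_{xy}-n_{xz}$. These three numbers agree by Lemma~\ref{lem:rule}, so the weights agree and $w$ is $p$-free.

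If $m_{jk}$ was changed, then $jkl$ has no apex, so $w=v$. Undoing the change alters only the exponent $d_T(jk)$ of $T$, by the same amount as $m_{jk}$. So $v$ is $p$-free for the original multiplicity.
\end{proof}

\begin{prop}\label{prop:global}
Let $\ell\ge3$ and let $\m$ be free and non-degenerate. If $\m$ has no $p$-free vertex, then all gaps are at most one and no $\Delta_i(j,k)$ is $0$ or $\pm1$ modulo $2p$.
\end{prop}

\begin{proof}
If the conclusion fails, some triangle has an apex or has gap at least two. By Proposition~\ref{prop:K4}, some $\m_U$ with $|U|\ge4$ has a $p$-free vertex $v$. It suffices to show that, for $x\notin U$, one of $v$ and $x$ is $p$-free on $U\cup x$.

Peaks have no apex, so every triangle has at most one. For $j,k\in U\setminus v$, the set $\{v,j,k,x\}$ has a $p$-free vertex by Proposition~\ref{prop:K4}. It is $v$ or $x$, because $v$ is the apex of $vjk$. This vertex and its weight can be read from the triangle $vjx$, and also from $vkx$. So they do not depend on $j$ and $k$, and that vertex is $p$-free on $U\cup x$.
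\end{proof}

\begin{prop}\label{prop:reduce}
Let $\m$ be non-degenerate with a $p$-free vertex $v$, and choose any $j\ne v$. Then $\m$ is free if and only if $\m/v$ is free and has the same gaps as $\m_{V\setminus v}$. In that case $\m/v$ is non-degenerate and the exponents are as in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
The triangles at $v$ have an apex, so they are split and $e^+(vj)=e^-(vj)$. The equivalence and the exponents follow from Lemma~\ref{lem:move}, Proposition~\ref{prop:div} and Lemma~\ref{lem:vertex}.

Suppose $\m$ is free. We must show that each triangle $jkl$ is non-degenerate in $\m/v$, and may assume $V=\{v,j,k,l\}$. If its gap is at most one, this holds because $p$ divides $n$. Let its gap be at least two, and let $H$ be one of its edges. If $p\nmid m_H$, then $d^+(H)=d^-(H)$ in $\m/v$ by Lemma~\ref{lem:tri}(a).

If $p\mid m_H$, the triangle $H\cup v$ also has gap at least two. Both $\m\pm H$ are then free, by Lemma~\ref{lem:move}. By Lemma~\ref{lem:tri}(a) they satisfy the hypotheses of Lemma~\ref{lem:vertex}, with the same $n$ and with $e^+(vj)=e^-(vj)$. Hence $\delta(\m/v\pm H)=\delta(\m_{jkl}\pm H)$, and the equality $d^+(H)=d^-(H)$ passes from $\m_{jkl}$ to $\m/v$.
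\end{proof}

\section{Deviations and powers of $p$}\label{sec:digits}

Call an integer labeling $\m$, possibly with negative labels, \emph{eliminable} if it satisfies~\eqref{eq:DV}. This property is preserved by restriction, by $\m\mapsto-\m$, and by adding a labeling of the form $a_i+a_j$. Adding a large even constant puts $\m$ in the balanced cone. So the description in Theorem~\ref{thm:zero} applies to $\m$ with arbitrary integers $b_i$, and its formula defines numbers $c_1(\m)\le\cdots\le c_\ell(\m)$ independent of all choices. They change sign with $\m$, and they increase by $\sum a_i$ when $a_i+a_j$ is added.

A \emph{terminal pair} is a vertex $v$ together with an integer $n$ such that $|\Delta_v(j,k)-2n|\le1$ for all $j,k$. Put $e(v,n)=\sum_km_{vk}-(\ell-1)n$.

\begin{lem}\label{lem:elim}
Let $\m$ be eliminable and $\ell\ge2$.
\begin{enumerate}
\item[(a)] For a terminal pair, the list $c(\m)$ consists of $e(v,n)$ and the list $c(\m/v)$.
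\item[(b)] The set of numbers $c_i(\m)$ is an interval of integers.
\item[(c)] There are two terminal pairs whose numbers $e(v,n)$ occupy different positions in the list $c(\m)$.
\item[(d)] For a terminal pair there is a vertex $j$ such that the numbers $\Delta_v(j,k)-2n$, as $k$ varies, are all non-negative or all non-positive.
\end{enumerate}
\end{lem}

\begin{proof}
The last vertex $v$ of a signed-elimination ordering gives a terminal pair $(v,b_v)$. Conversely, given a terminal pair, put $b_v=n$ and $b_j=m_{vj}-n$. Then $\varepsilon_{vj}=0$, $\varepsilon_{jk}=2n-\Delta_v(j,k)$ and $\sum b_i=e(v,n)$. Choose a signed-elimination ordering of $V\setminus v$. Inserting $v$ at any position gives one of $V$.

Putting $v$ last proves (a). The exponent attached to the second vertex differs from $e(v,n)$ by at most one, so (b) follows by induction. If $w$ is the last vertex of $V\setminus v$, then $(w,b_w)$ is also terminal, and $e(w,b_w)$ is the exponent attached to $w$. This proves (c).

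For (d), choose $j$ with $\sum_k\varepsilon_{jk}$ largest among the vertices of $V\setminus v$. If all $\varepsilon_{jk}\ge0$ we are done. Otherwise $\varepsilon_{jk}=-1$ for some $k$. If also $\varepsilon_{ik}=1$ for some $i$, the bound on four-cycles gives $\varepsilon_{il}\ge\varepsilon_{jl}$ for every other $l$. This contradicts the choice of $j$. So all $\varepsilon_{ik}\le0$, and $k$ is the required vertex.
\end{proof}

\begin{lem}\label{lem:mono}
Let $\mu$ be eliminable, with $\ell\ge3$ and all $\Delta_i(j,k)\ge2$. Then $|\mu_T|\le2c_1(\mu)$ for every triangle $T$.
\end{lem}

\begin{proof}
We work in characteristic zero, where $c_1(\mu)$ is the least degree of a non-zero $\theta\in D(\mu)$. We claim that $c_1(\mu_{V\setminus w})\le c_1(\mu)$ for each $w$. This is clear if the coordinates of $\theta$ on $V\setminus w$ are not all equal. If they are, then $\deg\theta\ge\sum_j\mu_{wj}$. This sum is the common exponent of the multiplicity $\mu_{wj}+\mu_{wk}$ on $V\setminus w$. That multiplicity is at least $\mu_{jk}$ on each edge, so the claim holds again.

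We may thus assume $V=T\cup l$. The mean of the three exponents is $|\mu_T|/2+\sum_{jk\subset T}\Delta_l(j,k)/6\ge|\mu_T|/2+1$. By Lemma~\ref{lem:elim}(b), $c_1(\mu)$ is at most one below the mean.
\end{proof}

\begin{prop}\label{prop:suff}
Let $\m$ be an eliminable multiplicity with $2\le\ell\le p$. Suppose that for each $q=p,p^2,\ldots$ there are integers $a_i$ and a sign such that the labeling
\[
\mu_{ij}=\pm\bigl(m_{ij}-q(a_i+a_j)\bigr)
\]
has all $\Delta_i(j,k)\ge2$ and $c_1(\mu)\le q$. Then $\m$ is free with exponents $c(\m)$.
\end{prop}

\begin{proof}
We first determine the gaps. Fix $q>1$ and a triangle $T$. The map $\m_T\mapsto\mu_T$ is an isometry that preserves the set of points $qu$ with $|u|$ odd. Let $\sigma$ run over the three permutations of $(1,-1,-1)$, so that $\sigma\cdot\mu_T\le0$ and $\sigma\cdot u$ is odd. If some $\sigma\cdot u\ge1$, then $\|\mu_T-qu\|\ge q$. Otherwise, summing over $\sigma$ gives $|u|\ge3$, so $\|\mu_T-qu\|\ge3q-|\mu_T|$.

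For $\ell=2$ we have $|\mu_T|\le2q+1$. So the gap is at most one, which proves the proposition in this case. For $\ell\ge3$ we have $|\mu_T|\le2q$ by Lemma~\ref{lem:mono}. So every triangle is a peak or has gap zero.

Let $\ell\ge3$ and let $(v,n)$ be a terminal pair. For each $q$, the pair $(v,\pm(n-qa_v))$ is terminal for $\mu$, so its weight is positive. Hence $\mu/v$ has all $\Delta_i(j,k)\ge2$. It arises from $\m/v$ as in the statement, with $a_j$ replaced by $a_j+a_v$. Call the pair \emph{blocked} if $c_1(\mu/v)>q$ for some $q$. By Lemma~\ref{lem:elim}(a) and (b), the number removed from $c(\mu)$ is then its unique smallest entry and equals $q$. So for a blocked pair, $e(v,n)$ is a multiple of $p$ and is the unique smallest or the unique largest entry of $c(\m)$.

If both pairs of Lemma~\ref{lem:elim}(c) were blocked, then $c_\ell(\m)-c_1(\m)$ would be a positive multiple of $p$. But it is at most $\ell-1<p$. So we may take $(v,n)$ unblocked.

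Choose $j$ as in Lemma~\ref{lem:elim}(d). The number $m_{vj}+m_{vk}-n$ is the larger exponent of $vjk$ for all $k$, or the smaller one for all $k$. By Lemma~\ref{lem:tri}(b), Lemma~\ref{lem:vertex} applies with $\epsilon=-$ or $\epsilon=+$, respectively. The labels of $\m/v=\m^{vj,\epsilon}$ are positive, so by induction it is free with exponents $c(\m/v)$. Its gaps are at most one by the first part of the proof, so they agree with those of $\m$ by parity. Proposition~\ref{prop:div} and Lemma~\ref{lem:elim}(a) finish the proof.
\end{proof}

For necessity we compare the two characteristics. We use twice that the kernel of a matrix can only grow under reduction modulo $p$.

\begin{lem}\label{lem:compare}
Let $\m$ be free over $\kk$, with exponents $d_1\le\cdots\le d_\ell$.
\begin{enumerate}
\item[(a)] If all gaps are at most one, then $\m$ lies in the balanced cone, is eliminable, and has $d_i=c_i(\m)$ for all $i$.
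\item[(b)] Let $a_i\ge0$ be integers with sum $a$, let $k_{ij}=a_i+a_j+1$, and let $q$ be a power of $p$. If all $m_{ij}\le qk_{ij}$, then $d_1\le q(a+1)$. If all $m_{ij}\ge qk_{ij}$, then $d_\ell\ge q(a+\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A triangle with $\Delta_i(j,k)\le-2$ has gap at least two, so $\m$ lies in the balanced cone. Applying~\eqref{eq:disc} to each $\m_U$ gives~\eqref{eq:DV}. So $\m$ is also free in characteristic zero, with the same gaps. Hence $\sum d_i=\sum c_i$ and $\sum d_i^2=\sum c_i^2$.

Substitute $x_i=u_iX+w_iY$ in the divisibility conditions defining $D(\m)$, where $u_i,w_i$ are indeterminates adjoined to the field. The $\alpha_{ij}$ remain pairwise coprime. In either characteristic, Cramer's rule then shows that a basis of $D(\m)$ becomes a basis of the new solution module. In each degree that module is the kernel of a matrix over $\Z[u,w]$. So the polynomial $\sum_i(z^{d_i}-z^{c_i})/(1-z)^2$ has non-negative coefficients. It vanishes at $z=1$, so it is zero.

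(b) In characteristic zero the multiplicity $\mathbf k=(k_{ij})$ has exponents $a+1,\ldots,a+\ell$. The graded pieces of $D(\mathbf k)$ and $D(\mathbf k)^*$ are kernels of integer matrices, the latter by~\eqref{eq:dual}. So over $\kk$ there are non-zero elements $\theta\in D(\mathbf k)$ of degree $a+1$ and $\omega\in D(\mathbf k)^*$ of degree $-(a+\ell)$. Raise their coordinates to the power $q$. In the first case we get a non-zero element of $D(q\mathbf k)\subset D(\m)$ of degree $q(a+1)$. In the second we get a non-zero element of $D(q\mathbf k)^*\subset D(\m)^*$ of degree $-q(a+\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (1) is Proposition~\ref{prop:reduce}. It remains to show that (2) implies freeness, and that a free $\m$ with no $p$-free vertex satisfies (2). In both situations $\m$ is eliminable, lies in the balanced cone, and has no $\Delta_i(j,k)$ congruent to $0$ or $\pm1$ modulo $2p$. In the second situation this follows from Proposition~\ref{prop:global} and Lemma~\ref{lem:compare}(a).

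Fix $q>1$. By the bound on four-cycles, $|\Delta_i(j,k)-\Delta_i(j,l)|\le2$. Such a step cannot cross three consecutive excluded values. So $a_i=\lfloor\Delta_i(j,k)/2q\rfloor\ge0$ depends only on $i$. Put $\mu_{ij}=m_{ij}-q(a_i+a_j)$. All the numbers $\Delta_i(j,k)$ of $\mu$ lie in $[2,2q-2]$, and so do those of $2q-\mu$. The two inequalities in (2) say that $c_1(\mu)\le q$ and that $c_1(2q-\mu)\le q$.

Assume (2). For $q=p$, one of $\mu$ and $2p-\mu$ has $c_1\le p$. Its labels are at least two, and the constant multiplicity $2$ has $c_1=\ell+1$. So $\ell+1\le p$, and Proposition~\ref{prop:suff} shows that $\m$ is free with exponents $c(\m)$.

Conversely, let $\m$ be free with no $p$-free vertex. For a triangle $T$, the distance $\|\mu_T-q(1,1,1)\|$ is the largest of $\bigl||\mu_T|-3q\bigr|$ and the three numbers $|\Delta_i(j,k)-q|$, computed for $\mu$. The last three are at most $q-2$. As $\delta(T)\le1$, formula~\eqref{eq:Han} forces $|\mu_T|\le2q+1$ or $|\mu_T|\ge4q-1$. Since $2\mu_{jk}=|\mu_T|-\Delta_i(j,k)$, the labels of $\mu_T$ are all less than $q$ or all greater than $q$. Triangles sharing an edge make the same choice, so one alternative holds for all edges. Lemma~\ref{lem:compare} now gives one of the two inequalities in (2).
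\end{proof}

\section{Degenerate multiplicities and a conjecture}\label{sec:A3}

\begin{proof}[Proof of Theorem~\ref{thm:A3}]
The displayed equation says that $\df^\epsilon(\m)=0$ for $H=ab$. Triangles are free, so it implies freeness by Proposition~\ref{prop:div}.

Conversely, let $\m$ be free and not divisible by $p$. By Lemma~\ref{lem:move} it suffices to find an edge for which some $s_i$ or $\phi_i$ is a non-zero constant. Suppose there is none. Then $e^-(H)-e^+(H)\ge2$ for each $H$. If $p\nmid m_H$, Lemma~\ref{lem:tri} shows that both triangles containing $H$ are peaks. The labels of a peak are prime to $p$, so all four triangles are peaks.

Let $Y_H$ be the sum of the labels of $H$ and of the opposite edge. Then $e^\pm(H)=(|\m|-Y_H)/2\mp1$. In particular the three sums $Y_H$ have the same parity. The deviation is the sum of their squared differences, and it is at most $12$ by~\eqref{eq:disc}. This leaves three cases. In each of them,~\eqref{eq:disc} and $\sum d_i=|\m|$ determine the exponents.

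If the sums are $Y,Y,Y+2$, the exponents are $(Y,Y+1,Y+1)$. An edge with $Y_H=Y+2$ has $e^-=Y+1$. So $s_1$ is linear and $s_2,s_3$ are constant. As the $s_i$ have no common factor, one of the constants is non-zero, a contradiction. If the sums are $Y,Y,Y-2$, the exponents are $(Y-1,Y-1,Y)$. An edge with $Y_H=Y-2$ has $e^+=Y-1$, and the same argument applies to the $\phi_i$.

Finally let all three sums equal $Y$. The exponents are $(Y-1,Y,Y+1)$, and every edge has $e^\pm=Y\mp1$. So $\phi_1=s_3=0$ for every edge. The first equality says that $\theta_1\in D(\m+1)$, where $\m+1$ has all labels raised by one. Each partial derivative of $\theta_1$ then lies in $D(\m)$ and has degree less than $d_1$, so it vanishes. By Euler's formula $p$ divides $Y-1$. The second equality says that the member of the dual basis of degree $-d_3$ lies in $D(\m-1)^*$. By~\eqref{eq:dual} its partial derivatives lie in $D(\m)^*$, so they vanish too, and $p$ divides $Y+1$. Hence $p=2$ and $Y$ is odd. But all labels are then odd, so $Y$ is even.
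\end{proof}

Proposition~\ref{prop:div} also produces free multiplicities on more vertices that fit neither case of Theorem~\ref{thm:main}.

\begin{exm}\label{ex:K5}
Let $p\ge7$ and $\ell=4$. Label the edges of the triangle $012$ by $p+1$, those of $034$ by $p-1$, and the other four edges by $p$. A triangle with $r$ labels $p+1$ and $r'$ labels $p-1$ has exponents $(p+r,2p-r')$. One checks from this that there are no $v$ and $n$ for which $m_{jk}+n$ is an exponent of every triangle $vjk$. So there is no $p$-free vertex. The gaps exceed one, which cannot happen in case (2).

Contract $01$ and then $34$. The two numbers $e$ are $p+3$ and $4p-3$, and the remaining triangle $(2p,2p,p)$ has exponents $(2p,3p)$. Since
\[
E(\m)=30p^2-18p+18=(p+3)^2+(2p)^2+(3p)^2+(4p-3)^2,
\]
both defects vanish. Thus $\m$ is free with exponents $(p+3,2p,3p,4p-3)$.
\end{exm}

A complete classification must therefore allow more than the removal of vertices. We expect contraction of edges to suffice when $p$ is large compared with the rank.

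\begin{conj}
Let $p>\ell\ge3$. A multiplicity $\m$ on $A_\ell$ that is not divisible by $p$ is free if and only if there are an edge $H$ and a sign $\epsilon$ such that $\df^\epsilon(\m)=0$ and $\m^{H,\epsilon}$ is free.
\end{conj}

The condition is sufficient by Proposition~\ref{prop:div}. The proofs above show that it is necessary, for every $p$, when $\ell=3$ or $\m$ is non-degenerate.

\end{document}
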